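\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,mathtools,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Id}{Id}
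\DeclareMathOperator{\pr}{par}

\title[The tropical Donagi theorem for dilated towers]{The tropical Donagi theorem for dilated towers and arbitrary base graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R\"ohrle and Saillez proved a tropical Donagi theorem for connected free double covers of generic tetragonal graphs over a tree. We remove the assumptions of genericity and connectedness and extend the theorem to a class of dilated double covers which includes the tropicalisations of all \'etale double covers of tetragonal curves. The extended construction is a triality on covers with group $W(D_4)$ and commutes with edge contractions. Over an arbitrary base graph we compute exactly how the three Prym lattices differ, and we show that trees are the only bases over which the theorem always holds. As a consequence, the isomorphism theorem of Izadi and Lange for algebraic curves fails over base curves of every positive genus.
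\end{abstract}

\maketitle

\section{Introduction}

In tropical geometry, metric graphs take the place of algebraic curves and Euclidean lattices take the place of principally polarised abelian varieties. Many classical constructions have counterparts in this setting, and these record how the classical objects degenerate.

This paper is about the tetragonal construction for Prym varieties. An \'etale double cover $\tilde C\to C$ determines a principally polarised abelian variety $\Prym(\tilde C/C)$, see \cite{Mum}. When $C$ has a map of degree 4 to $\PP^1$, Donagi \cite{Don81,Don92} constructed two further double covers with the same Prym variety. His construction contains the trigonal construction of Recillas \cite{Rec} as a special case, and he explained it by the triality of the root system $D_4$. Izadi and Lange \cite{IL} studied it with $\PP^1$ replaced by an arbitrary curve.

On the tropical side, Prym varieties were introduced by Jensen and Len \cite{JL} and related to degenerations by Len and Ulirsch \cite{LU}. R\"ohrle and Zakharov \cite{RZ} defined the tropical $n$-gonal construction and proved the bigonal and trigonal theorems. They also introduced the continuous Prym variety $\Prym_c$, which is principally polarised for every double cover and is the usual Prym variety for free ones. Its continuity in moduli is proved in \cite{Cap}. The trigonal theorem, which is stated for free double covers, has since been applied to the Prym map in genus 4 by Zakharov \cite{Zak25,Zak26}.

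The tetragonal case is due to R\"ohrle and Saillez \cite[Theorem~1.1]{RS}. They consider a \emph{tower} $\tilde\Gamma\xrightarrow{\pi}\Gamma\xrightarrow{f}K$ of harmonic morphisms of degrees 2 and 4, and obtain three isomorphic Prym varieties under four assumptions: $\pi$ is free, $f$ has no fibre with dilation profile $(2,2)$ or $(4)$, all three double covers are connected, and $K$ is a tree. The first assumption excludes the tropicalisations of many \'etale covers. They also show that their argument needs $K$ to be a tree, and that the construction has no continuous extension to the closure of their locus of towers.

In the present article we examine all four assumptions. Let $\Delta\subseteq\Gamma$ be the dilation subgraph of $\pi$. We call a tower over a tree \emph{admissible} if
\begin{equation}\label{eq:admissible}
\sum_{y\in\Delta'\cap f^{-1}(x)}d_f(y)\neq1\quad\text{for all components $\Delta'$ of $\Delta$ and all $x\in K$.}
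\end{equation}
This is vacuous if $\pi$ is free. It also holds if $\pi$ is unramified and $f$ is a tropical Hurwitz cover (Remark~\ref{rem:unramified}), so it holds on the whole moduli space of towers considered in \cite[Section~6]{RS}.

Our tool is the Weyl group $W=W(D_4)$. A \emph{$W$-cover} of $K$ is a graph $X$ with an action of $W$ and quotient $K$. It determines three towers $T_0(X)$, $T_1(X)$, $T_2(X)$, and we regard the last two as the output of the tetragonal construction applied to the first. We call $X$ \emph{admissible} if its stabilisers carry no nonzero compatible system of quadratic characters vanishing on reflections (Definition~\ref{def:admissible}). Our main result is the following.

\begin{theorem}\label{thm:main}
Let $T$ be a tower over a metric tree $K$, with arbitrary dilation profiles and not necessarily connected.
\begin{enumerate}
\item $T$ is admissible if and only if $T\cong T_0(X)$ for an admissible $W$-cover $X$. If the double cover of $T$ is free, then $X$ can be chosen so that $T_1(X)$ and $T_2(X)$ are the output of the tetragonal construction of \cite{RZ}.
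\item For every admissible $W$-cover $X$ of $K$, all three towers $T_i(X)$ are admissible. The construction is a triality and commutes with edge contractions.
\item For every admissible $W$-cover $X$ of $K$, one half of the Donagi correspondence gives isomorphisms of principally polarised tropical abelian varieties
\[\Prym_c(T_0(X))\cong\Prym_c(T_1(X))\cong\Prym_c(T_2(X)).\]
\end{enumerate}
\end{theorem}

Condition \eqref{eq:admissible} cannot be omitted (Example~\ref{ex:nonadmissible}), and $\Prym_c$ cannot be replaced by the divisorial Prym variety (Example~\ref{ex:divisorial}). A dilated tower does not in general determine $X$. By the example in \cite[Section~6]{RS}, some additional datum is unavoidable in a continuous construction. Theorem~\ref{thm:main} also extends the tropical trigonal theorem to all dilation profiles and to dilated double covers (Corollary~\ref{cor:trigonal}).

Now let $K$ be any connected metric graph. For a tower $T$, let $D(T)\subseteq Z(T)$ be the images of $H_1(\Delta,\FF)$ and $H_1(\tilde\Gamma,\FF)$ in $H_1(K,\FF)$, and define the \emph{defect}
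\[\delta(T)=\dim Z(T)/D(T).\]
Every orientable tower in the sense of \cite{RS} comes, together with its output, from an admissible $W$-cover (Proposition~\ref{prop:orientable}). The lattices $L_i$ of the varieties $\Prym_c(T_i(X))$ lie in one Euclidean space, in which one half of the Donagi correspondence is the identity.

\begin{theorem}\label{thm:base}
Let $K$ be a connected metric graph.
\begin{enumerate}
\item For an admissible $W$-cover $X$ of $K$, the lattices $L_0,L_1,L_2$ contain a common sublattice $L_Q$ with $L_i/L_Q\cong(\ZZ/2)^{\delta(T_i(X))}$.
\item If moreover the double cover of $T_0(X)$ has no dilated edge, then $L_Q=L_0\cap L_1\cap L_2$. Hence one half of the Donagi correspondence identifies the three Prym varieties if and only if all three defects vanish.
\item If $K$ is not a tree, then there is a tower over $K$ which is orientable, satisfies the other three assumptions of \cite{RS}, and has three pairwise non-isomorphic Prym varieties.
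\end{enumerate}
\end{theorem}

The towers in part (3) lift to algebraic curves, with the following consequence.

\begin{theorem}\label{thm:algebraic}
For every $b\geq1$ there are a smooth complex projective curve $Y$ of genus $b$, a simply ramified cover $C\to Y$ of degree 4 and an \'etale double cover $\tilde C\to C$, such that $\tilde C\to Y$ has monodromy group $W(D_4)$ and the three Prym varieties of the tetragonal construction are pairwise non-isomorphic as principally polarised abelian varieties.
\end{theorem}

This contradicts \cite[Theorem~3.4]{IL}. In Remark~\ref{rem:IL} we locate the step of that proof which fails. The results of \cite{RS} do not use this step.

The proofs rest on one observation. The three Prym lattices are homology groups of $K$ with coefficients in three lattices, each of which contains the root lattice of $D_4$ with index 2, and so they can all be compared with the homology of the root lattice. Attaching Prym varieties to lattices with a Weyl group action is an idea from algebraic geometry, see Donagi \cite{Don93}, Kanev \cite{Kan} and Kanev--Lange \cite{KL}. Our $W$-covers are graphs of groups as in \cite{Ser}; tropical covers with abelian group are studied in \cite{LUZ}.

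\section{Preliminaries}

\subsection{Graphs, harmonic morphisms, and towers}

Graphs are finite and may have loops and multiple edges. The base $K$ is a connected metric graph with edge lengths $\ell(e)$ and a fixed oriented model. Other graphs need not be connected, and they inherit their orientation from $K$. A \emph{point} is a vertex or an edge, and $r^-(e)$ and $r^+(e)$ are the initial and terminal vertices of an edge $e$. Morphisms do not contract edges. Vertex genera play no role except in Remark~\ref{rem:unramified}.

A \emph{harmonic morphism} $f$ has a positive integer local degree $d_f(y)$ at each point $y$. For a vertex $y$ and an edge $e$ with $r^\pm(e)=f(y)$, the degrees of the edges $e'$ over $e$ with $r^\pm(e')=y$ add up to $d_f(y)$. An edge $e'$ over $e$ has length $\ell(e)/d_f(e')$.

A \emph{double cover} $\pi:\tilde\Gamma\to\Gamma$ is a harmonic morphism of degree 2, and $\iota$ denotes its involution. A point $y$ of $\Gamma$ is \emph{free} if it has two preimages $\tilde y^\pm$ and \emph{dilated} otherwise. The dilated points form the \emph{dilation subgraph} $\Delta$, which we identify with its preimage. The cover is \emph{free} if $\Delta=\emptyset$. A \emph{tower} is a double cover followed by a harmonic morphism $f:\Gamma\to K$, of degree 4 unless stated otherwise.

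\subsection{Jacobians and Pryms}

Up to isomorphism, a principally polarised tropical abelian variety is the same as a lattice with a positive definite real quadratic form. The Jacobian $\Jac(\Gamma)$ is $H_1(\Gamma,\ZZ)$ with the form $\langle\sum a_ee,\sum b_ee\rangle=\sum a_eb_e\ell(e)$. The \emph{continuous Prym variety} \cite[Section~4.4]{RZ} is
\[\Prym_c(\tilde\Gamma/\Gamma)=\Big((\Id-\iota)H_1(\tilde\Gamma,\ZZ),\ \tfrac12\langle\cdot,\cdot\rangle\Big).\]
We write $\Prym_c(T)$ if the double cover belongs to a tower $T$. The \emph{divisorial} Prym variety is built on the saturation $\Ker\pi_*$ of this lattice, and the two agree for free covers. We use the same formulas for disconnected graphs. Then disjoint unions give products, and the split cover $\Gamma\sqcup\Gamma\to\Gamma$ gives $\Jac(\Gamma)$.

\subsection{The root system \texorpdfstring{$D_4$}{D4}}\label{sec:D4}

Let $\eps_1,\dots,\eps_4$ be the standard basis of $\RR^4$. The roots $\pm\eps_j\pm\eps_k$ with $j\neq k$ span the lattice $Q$ of integer vectors with even coordinate sum. A \emph{reflection} always means the reflection $s_\alpha$ in a root $\alpha$. The reflections generate the group $W$ of order 192. Put $\Omega_0=\{\pm\eps_1,\dots,\pm\eps_4\}$, and let $\Omega_1$ and $\Omega_2$ be the sets of vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$ with an even and an odd number of minus signs, respectively. Let $M_i$ be the lattice spanned by $\Omega_i$. We use the following standard facts.

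Each $\Omega_i$ is a $W$-orbit, consists of an orthonormal basis and its negative, and is the set of unit vectors of $M_i$. The lattice $M_i$ contains $Q$ with index 2, and the $M_i/Q$ are the three subgroups of order 2 in $Q^*/Q\cong\FF^2$. The group $W$ has index 2 in the group $B$ of signed permutations, and it consists of the elements of $B$ which permute $\Omega_0$ evenly. A reflection acts on each $\Omega_i$ as a product $(\omega\ \omega')(-\omega\ {-\omega'})$ of two disjoint transpositions. For every root $\alpha$ we have
\begin{equation}\label{eq:reflection}
(s_\alpha-1)Q=(s_\alpha-1)M_i=\ZZ\alpha.
\end{equation}
Finally, $W$ is generated by the reflections in the simple roots
\[\alpha_0=\eps_1-\eps_2,\quad\alpha_1=\eps_3+\eps_4,\quad\alpha_2=\eps_3-\eps_4,\quad\beta=\eps_2-\eps_3.\]
Every permutation of $\{0,1,2\}$ is realised by an isometry $\tau\in\Aut(Q)$ which fixes $\beta$ and permutes both the $\alpha_i$ and the $\Omega_i$ accordingly. Such a $\tau$ normalises $W$.

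\section{The tropical tetragonal construction}

\subsection{Weyl group covers and triality}

\begin{definition}
A \emph{$W$-cover} of $K$ is a graph $X$ with an action of $W$ and an invariant morphism $X\to K$, each fibre of which is a single orbit. Its three towers $T_i(X)$ are
\[\tilde\Gamma_i=(X\times\Omega_i)/W\longrightarrow\Gamma_i=\big(X\times(\Omega_i/\pm1)\big)/W\longrightarrow K,\qquad i=0,1,2.\]
\end{definition}

Let $\xi\in X$ lie over $x\in K$ and let $W_\xi$ be its stabiliser. The points of $\tilde\Gamma_i$ and $\Gamma_i$ over $x$ are the orbits of $W_\xi$ on $\Omega_i$ and on $\Omega_i/\pm1$. We define the local degree over $K$ to be the size of the orbit. The maps are harmonic because an orbit of a vertex stabiliser is a disjoint union of orbits of the stabiliser of any incident edge. The involution $\iota$ is induced by $-1$, so an orbit $O\subseteq\Omega_i$ is dilated if and only if $O=-O$. We write $\Delta_i$ for the dilation subgraph of $T_i(X)$.

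For computations we choose a point $\hat x\in X$ over every point $x\in K$ and write $W_x$ for its stabiliser. We also choose $g_e^\pm\in W$ such that $r^\pm(g_e^\pm\hat e)$ is the chosen point over $r^\pm(e)$. Conjugation by $g_e^\pm$ then embeds $W_e$ in $W_{r^\pm(e)}$. In the other direction, any subgroups $W_x\subseteq W$ with $W_e\subseteq W_{r^\pm(e)}$ define a $W$-cover with fibres $W/W_x$ and all $g_e^\pm=1$.

\begin{definition}\label{def:admissible}
A \emph{system of characters} on $X$ is a family of homomorphisms $\chi_\xi:W_\xi\to\FF$, one for each point $\xi\in X$, such that
\begin{enumerate}
\item $\chi_\xi$ vanishes on all reflections in $W_\xi$,
\item $\chi_{w\xi}(wuw^{-1})=\chi_\xi(u)$ for all $w\in W$ and $u\in W_\xi$,
\item $\chi_\eta$ is the restriction of $\chi_\xi$ whenever $\xi$ is an endpoint of the edge $\eta$.
\end{enumerate}
The cover $X$ is \emph{admissible} if its only system of characters is zero.
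\end{definition}

In particular, $X$ is admissible if all its stabilisers are generated by reflections. For a subgroup $H\subseteq W$, let $A(H)$ be the quotient of $H$ by the subgroup generated by its reflections and all squares. This is an $\FF$-vector space. Conjugation by $g_e^+$ and by $g_e^-$ gives two maps on $A(W_e)$, and their difference defines
\begin{equation}\label{eq:A}
\partial:\bigoplus_{e\in E(K)}A(W_e)\longrightarrow\bigoplus_{v\in V(K)}A(W_v).
\end{equation}
Systems of characters are the linear forms on the cokernel. Thus \emph{$X$ is admissible if and only if \eqref{eq:A} is surjective}.

\begin{proposition}[triality]\label{prop:triality}
Let $X$ be an admissible $W$-cover and $i\in\{1,2\}$. The graph $X$ has a second action of $W$, making it an admissible $W$-cover $X'$ with
\[T_0(X')\cong T_i(X),\qquad T_i(X')\cong T_0(X),\qquad T_{3-i}(X')\cong T_{3-i}(X).\]
\end{proposition}

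\begin{proof}
Take $\tau\in\Aut(Q)$ which exchanges $\Omega_0$ and $\Omega_i$, and let $w$ act on $X'$ as $\tau^{-1}w\tau$ acts on $X$. The map $(\xi,\omega)\mapsto(\xi,\tau\omega)$ induces the three isomorphisms. Conjugation by $\tau$ permutes the reflections, so $X'$ is admissible.
\end{proof}

\subsection{Orientable towers}\label{sec:orientable}

We recall the construction of \cite[Section~2]{RZ} for a tower with free double cover. The points of the graph $\tilde P$ over $x\in K$ are the effective divisors $F$ on the fibre of $\tilde\Gamma$ with $\pi_*F=\sum_{f(y)=x}d_f(y)\,y$. The local degree at $F$ is $\prod_y\binom{d_f(y)}{F(\tilde y^+)}$. The parity of $\sum_yF(\tilde y^+)$ divides each fibre of $\tilde P$ into two classes, and these classes form a free double cover $\tilde K\to K$. The tower is \emph{orientable} if $\tilde K\to K$ is split, which is automatic over a tree. In this case $\tilde P$ has two halves, and together with their quotients by $\iota$ they are the \emph{output} towers.

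Now consider any tower, free or not. A \emph{frame} at $x\in K$ is a map $\varphi$ from $\Omega_0$ to the fibre of $\tilde\Gamma$ over $x$ such that $\varphi(-\omega)=\iota\varphi(\omega)$ and each \emph{block} $\varphi^{-1}(\tilde y)$ has $d_{f\circ\pi}(\tilde y)$ elements. The group $B$ acts transitively on the frames at $x$. The stabiliser of $\varphi$ is
\begin{equation}\label{eq:young}
B_\varphi=\prod_{y\text{ free}}S_{d_f(y)}\times\prod_{y\text{ dilated}}B_{d_f(y)},
\end{equation}
where $y$ runs over $f^{-1}(x)$ and $B_d$ is the group of signed permutations of $d$ letters. The symmetric groups in \eqref{eq:young} are generated by reflections. By harmonicity, the composition of a frame at an edge with $r^\pm$ is a frame. The frames therefore form a graph $\Fr$ with an action of $B$ and quotient $K$.

\begin{proposition}\label{prop:orientable}
Every orientable tower with free double cover has the form $T_0(X)$ for a $W$-cover $X$ whose stabilisers are generated by reflections. Conversely, if $X$ is such a cover and the double cover of $T_0(X)$ is free, then $T_0(X)$ is orientable and its output is $T_1(X)\sqcup T_2(X)$.
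\end{proposition}

\begin{proof}
Consider a tower with free double cover. For a frame $\varphi$ at $x$ and $\nu\in\Omega_1\cup\Omega_2$, put
\begin{equation}\label{eq:divisor}
F(\varphi,\nu)=\sum_{\omega\in\Omega_0,\ (\omega,\nu)>0}\varphi(\omega).
\end{equation}
As $\nu$ varies, the sum runs through all ways of selecting one vector from each pair $\pm\eps_k$. Hence, for fixed $\varphi$, the map $\nu\mapsto F(\varphi,\nu)$ is onto the fibre of $\tilde P$. Its fibres are the orbits of $B_\varphi$, and their sizes are the local degrees of $\tilde P$. Changing one sign of $\nu$ changes the parity class of $F(\varphi,\nu)$, so $\Omega_1$ and $\Omega_2$ map to the two classes. Sending $\varphi$ to the class of $F(\varphi,\Omega_1)$ thus identifies $\Fr/W$ with $\tilde K$.

Suppose that $\tilde K\to K$ has a section, and let $X\subseteq\Fr$ be its preimage. This is a $W$-cover whose stabilisers $B_\varphi$ are generated by reflections. The map $(\varphi,\omega)\mapsto\varphi(\omega)$ identifies $T_0(X)$ with the given tower, and \eqref{eq:divisor} identifies $T_1(X)\sqcup T_2(X)$ with its output.

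For the converse, each $\xi\in X$ defines a frame $\varphi:\omega\mapsto[\xi,\omega]$ of $T_0(X)$, whose blocks are the orbits of $W_\xi$. No block equals its negative, so a reflection in $W_\xi$ is a transposition in one factor of \eqref{eq:young}. A transitive group generated by transpositions is the full symmetric group. Hence $W_\xi=B_\varphi$, and $X$ embeds in $\Fr$ as the preimage of a section of $\tilde K\to K$.
\end{proof}

In particular, whenever an output tower has a free double cover, the construction of \cite{RZ} applied to it returns the other two towers. This recovers the triality of \cite{RS}.

\subsection{Admissible towers}

\begin{proposition}\label{prop:necessary}
If $X$ is an admissible $W$-cover, then each $T_i(X)$ satisfies \eqref{eq:admissible}.
\end{proposition}

\begin{proof}
Fix a component $\Delta'$ of $\Delta_i$. For $\xi\in X$, let $\Omega_\xi$ be the set of $\omega\in\Omega_i$ with $[\xi,\omega]\in\Delta'$. It is stable under $W_\xi$ and under $-1$. Let $\chi_\xi(u)$ be the parity of the permutation of $\Omega_\xi$ induced by $u\in W_\xi$. Conditions (1) and (2) of Definition~\ref{def:admissible} hold.

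Let $\xi$ be an endpoint of $\eta$. Then $\Omega_\eta\subseteq\Omega_\xi$. A dilated edge with an endpoint in $\Delta'$ belongs to $\Delta'$, so $\Omega_\xi\setminus\Omega_\eta$ is a union of pairs $O,-O$ of distinct $W_\eta$-orbits. Every element of $W_\eta$ acts evenly on such a pair, which gives (3). Hence all $\chi_\xi$ vanish.

If $\Delta'$ had degree 1 over the image of $\xi$, then $\Omega_\xi=\{\pm\omega\}$ would be a single orbit of $W_\xi$, and $\chi_\xi$ would be nonzero.
\end{proof}

\begin{proposition}\label{prop:existence}
Every admissible tower over a tree has the form $T_0(X)$ for an admissible $W$-cover $X$.
\end{proposition}

\begin{proof}
The maps $r^\pm$ of $\Fr$ are equivariant and $B$ is transitive on fibres, so any frame at a vertex extends to each incident edge. Since $K$ is a tree, we can therefore choose frames $\varphi_x$ with $r^\pm\circ\varphi_e=\varphi_{r^\pm(e)}$ for all edges $e$.

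Let $\Delta_x=\Delta\cap f^{-1}(x)$. Recording the parity of a permutation on each dilated block defines a surjection
\[\sigma_x:B_{\varphi_x}\longrightarrow\FF^{\Delta_x}.\]
By \eqref{eq:young}, its kernel is a product of symmetric groups and of groups $W(D_d)$ of signed permutations with an even number of sign changes. So the kernel is generated by reflections, and it contains every reflection in $B_{\varphi_x}$. A dilated block at an endpoint of $e$ is a union of dilated blocks at $e$ and of pairs of opposite free blocks. Consequently
\begin{equation}\label{eq:sigma}
\sigma_{r^\pm(e)}=r^\pm_*\circ\sigma_e\quad\text{on }B_{\varphi_e}.
\end{equation}
Let $N_x\subseteq\FF^{\Delta_x}$ consist of the vectors whose coordinates sum to zero on each component of $\Delta$, and put $W_x=\sigma_x^{-1}(N_x)$. The elements of $W_x$ permute $\Omega_0$ evenly, so $W_x\subseteq W$. By \eqref{eq:sigma} we have $W_e\subseteq W_{r^\pm(e)}$. These groups define a $W$-cover $X$ with $A(W_x)=N_x$.

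We claim that $W_x$ is transitive on each block of $\varphi_x$. For free blocks, and for dilated blocks with $d_f(y)\geq2$, the kernel of $\sigma_x$ is already transitive. If $y$ is dilated and $d_f(y)=1$, then \eqref{eq:admissible} provides a second point $y'\in\Delta_x$ in the same component of $\Delta$. Then $y+y'\in N_x$, and any preimage under $\sigma_x$ exchanges the two elements of the block of $y$. This proves the claim, and so the frames $\varphi_x$ identify $T_0(X)$ with the given tower.

By \eqref{eq:sigma}, the map \eqref{eq:A} is the restriction to $\bigoplus N_e\to\bigoplus N_v$ of the boundary map of $C_\bullet(\Delta,\FF)$. Let $a\in N_v$. It has even degree on each component of $\Delta$, so $a=\partial b$ for some $b\in C_1(\Delta,\FF)$. Let $\Delta'$ be a component. The chain $f_*(b|_{\Delta'})$ has boundary $f_*(a|_{\Delta'})=0$, so it vanishes because $K$ is a tree. This says that $b\in\bigoplus N_e$. Hence \eqref{eq:A} is surjective.
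\end{proof}

\begin{remark}\label{rem:unramified}
For an unramified double cover of weighted graphs, the local Riemann--Hurwitz condition at a dilated vertex $y$ reads $g(\tilde y)=2g(y)-1+\frac12\operatorname{val}_\Delta(y)$. So all valences in $\Delta$ are even, and isolated vertices of $\Delta$ have positive genus. Suppose also that $K$ is a tree and that vertices with $d_f(y)=1$ have genus zero. This holds for tropical Hurwitz covers and for tropicalisations of maps to $\PP^1$. Then the tower is admissible.

Indeed, an isolated vertex of $\Delta$ has $d_f\geq2$. Any other component $\Delta'$ is a cycle modulo 2, so it has an even number of edges over each edge of $K$. Thus $\Delta'$ has degree at least 2 over the image of each of its edges, and therefore over the image of each of its vertices.
\end{remark}

\section{The tropical Donagi theorem}

Fix a $W$-cover $X$ of a connected metric graph $K$. For a $W$-module $M$ and a subgroup $H\subseteq W$, let $M_H$ be the quotient of $M$ by the span of the elements $(u-1)m$ with $u\in H$ and $m\in M$. Let $C_\bullet(X;M)=(C_\bullet(X,\ZZ)\otimes M)_W$. Explicitly, this is the complex
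\[\partial:\bigoplus_{e\in E(K)}M_{W_e}\longrightarrow\bigoplus_{v\in V(K)}M_{W_v}\]
in which $m\in M_{W_e}$ contributes $g_e^+m$ at $r^+(e)$ and $-g_e^-m$ at $r^-(e)$. We denote the kernel by $H_1(X;M)$. Note that
\[C_\bullet(X;\ZZ[\Omega_i])=C_\bullet(\tilde\Gamma_i,\ZZ)\qquad\text{and}\qquad C_\bullet(X;\FF)=C_\bullet(K,\FF).\]
Let $p_e$ be the average over $W_e$, that is, the orthogonal projection of $\RR^4$ onto the subspace fixed by $W_e$. The space $C_1(X;\RR^4)$ is Euclidean with
\[\|m\|^2=\sum_{e\in E(K)}\ell(e)\,|p_em_e|^2.\]
We define $L_i$ and $L_Q$ to be the images of $H_1(X;M_i)$ and $H_1(X;Q)$ in this space. Thus $L_Q\subseteq L_i$. The surjection $\ZZ[\Omega_i]\to M_i$ which sends $[\omega]$ to $\omega$ induces a chain map $\phi_i:C_\bullet(\tilde\Gamma_i,\ZZ)\to C_\bullet(X;M_i)$.

\begin{lemma}\label{lem:prym}
For every $W$-cover $X$ the following hold.
\begin{enumerate}
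\item The map $\phi_i:H_1(\tilde\Gamma_i,\ZZ)\to H_1(X;M_i)$ is surjective.
\item The kernel of $C_1(X;M_i)\to C_1(X;\RR^4)$ is $C_1(\Delta_i,\FF)$, and the kernel of $H_1(X;M_i)\to L_i$ is $H_1(\Delta_i,\FF)$.
\item The rule $\gamma-\iota\gamma\mapsto\phi_i(\gamma)$ is an isometry from the lattice of $\Prym_c(T_i(X))$ onto $L_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $M_i=\ZZ[\Omega_i]/(1+\iota)$ and coinvariants are right exact, so $\phi_i$ identifies $C_\bullet(X;M_i)$ with $C_\bullet(\tilde\Gamma_i,\ZZ)/(1+\iota)$. Each free point of $\Gamma_i$ contributes a summand $\ZZ$ to this quotient, and each dilated point a summand $\FF$. The torsion subcomplex is therefore $C_\bullet(\Delta_i,\FF)$. Since $C_1(X;\RR^4)=C_1(X;M_i)\otimes\RR$, this proves (2).

For (1), let $c$ be a 1-chain on $\tilde\Gamma_i$ with $\partial c=(1+\iota)b$. The chain $\partial c$ has degree zero on the preimage of each component of $\Gamma_i$. Hence $\pi_*b$ has degree zero on each component, and $\pi_*b=\partial\pi_*a$ for some 1-chain $a$ on $\tilde\Gamma_i$. The kernel of $\pi_*$ is annihilated by $1+\iota$, so $(1+\iota)(b-\partial a)=0$. Thus $c-(1+\iota)a$ is a cycle with the same image as $c$.

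For (3), an edge of $\tilde\Gamma_i$ over $e$ is a $W_e$-orbit $O\subseteq\Omega_i$, and it has length $\ell(e)/|O|$. For $\omega\in O$, the vector $p_e\omega$ is the barycentre $u_O$ of $O$. If $O=-O$, then $u_O=0$. Otherwise $u_{-O}=-u_O$ and $|u_O|^2=1/|O|$, and $u_O$ is orthogonal to $u_{O'}$ for $O'\neq\pm O$. For $\gamma=\sum\gamma_OO$ we obtain
\[\|\phi_i(\gamma)\|^2=\sum_e\sum_{\{O,-O\}}\frac{\ell(e)}{|O|}(\gamma_O-\gamma_{-O})^2=\tfrac12\langle\gamma-\iota\gamma,\gamma-\iota\gamma\rangle.\]
So the rule is well defined and isometric, and it is onto $L_i$ by (1).
\end{proof}

For $i\neq j$, the \emph{Donagi correspondence} $S:C_\bullet(\tilde\Gamma_j,\ZZ)\to C_\bullet(\tilde\Gamma_i,\ZZ)$ is induced by the equivariant map
\[\ZZ[\Omega_j]\longrightarrow\ZZ[\Omega_i],\qquad[\nu]\longmapsto\sum_{\omega\in\Omega_i,\ (\omega,\nu)>0}[\omega].\]
By \eqref{eq:divisor}, for $i=0$ and an orientable tower this is the map $S$ of \cite{IL,RS}, which regards a point of the output as a divisor on the input. The four vectors $\omega$ in the sum are orthonormal and satisfy $(\omega,\nu)=\frac12$, so they add up to $2\nu$. Hence \emph{$S$ acts on the Prym lattices as multiplication by 2 in $C_1(X;\RR^4)$}, and $S/2$ is an isomorphism of Prym varieties if and only if $L_j=L_i$.

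To compare the lattices, we use the quotient map $M_i\to M_i/Q=\FF$. It induces a homomorphism $\pr:H_1(X;M_i)\to H_1(K,\FF)$.

\begin{proposition}\label{prop:exact}
If $X$ is admissible, then the sequence
\[H_1(X;Q)\longrightarrow H_1(X;M_i)\xrightarrow{\ \pr\ }H_1(K,\FF)\]
is exact.
\end{proposition}

\begin{proof}
Choose $\omega\in\Omega_i$. For a subgroup $H\subseteq W$, consider the map
\[c_H:H\longrightarrow Q_H,\qquad u\longmapsto(u-1)\omega.\]
It does not depend on $\omega$, because two choices differ by an element of $Q$. It is a homomorphism, because $(uu'-1)\omega=u(u'-1)\omega+(u-1)\omega$. It vanishes on squares since $2\omega\in Q$, and on reflections by \eqref{eq:reflection}. So it factors through $A(H)$. Since $M_i=Q+\ZZ\omega$, its image is exactly the kernel of $Q_H\to(M_i)_H$.

If $gHg^{-1}\subseteq H'$, then $c_{H'}(gug^{-1})=g(u-1)g^{-1}\omega$ is the image of $c_H(u)$ under $g$, because $g^{-1}\omega\in\Omega_i$. Hence the maps $c_{W_x}$ form a chain map $c$ from the complex \eqref{eq:A} to $C_\bullet(X;Q)$. In each degree its image is the kernel of $C_\bullet(X;Q)\to C_\bullet(X;M_i)$.

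The composition in the statement is clearly zero. Let $m\in H_1(X;M_i)$ satisfy $\pr(m)=0$. Then each $m_e$ is represented by a vector of $Q$, so $m$ is the image of some $m'\in C_1(X;Q)$. The boundary $\partial m'$ maps to zero in $C_0(X;M_i)$, and hence $\partial m'=c(a)$ with $a\in\bigoplus_vA(W_v)$. By admissibility, $a=\partial b$ with $b\in\bigoplus_eA(W_e)$. Then $m'-c(b)$ lies in $H_1(X;Q)$ and maps to $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}(1) and (2)]
The vectors of $\Omega_i$ do not lie in $Q$, so $\pr\circ\,\phi_i$ is the pushforward to $K$ modulo 2. Every cycle modulo 2 on a graph lifts to an integral cycle. By Lemma~\ref{lem:prym}(1), the image of $\pr$ is therefore $Z(T_i(X))$. By Lemma~\ref{lem:prym}(2), $\pr$ maps the kernel of $H_1(X;M_i)\to L_i$ onto $D(T_i(X))$. Proposition~\ref{prop:exact} now gives
\[L_i/L_Q\cong Z(T_i(X))/D(T_i(X)),\]
which is (1).

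Suppose that $\Delta_0$ has no edges. By Lemma~\ref{lem:prym}(2), a vector of $M_0\cap\Ker p_e$ vanishes in $(M_0)_{W_e}$. As $W$ acts trivially on $M_0/Q$, it follows that
\begin{equation}\label{eq:kernel}
M_0\cap\Ker p_e\subseteq Q\quad\text{for all edges }e.
\end{equation}
Take an element of $L_0\cap L_1\cap L_2$ and represent it by cycles $m^i\in H_1(X;M_i)$ with components $m_e^i\in M_i$. The differences $m_e^0-m_e^1$ and $m_e^0-m_e^2$ lie in $\Ker p_e$. Let $\bar\omega_i$ be the generator of $M_i/Q$, so that $\bar\omega_0+\bar\omega_1+\bar\omega_2=0$ in $Q^*/Q$. If $m_e^0\notin Q$, then the first difference has class $\bar\omega_0$ or $\bar\omega_2$, and the second has class $\bar\omega_0$ or $\bar\omega_1$. So one of them, or their sum, has class $\bar\omega_0$. This contradicts \eqref{eq:kernel}. Hence $\pr(m^0)=0$, and our element lies in $L_Q$ by Proposition~\ref{prop:exact}.

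Consequently the three lattices coincide if and only if each of them equals $L_Q$. By (1), this happens if and only if all three defects vanish.
\end{proof}

For example, if the double cover of $T$ is free and $\tilde\Gamma\to K$ has a continuous section, then $\delta(T)$ is the genus of $K$. This applies to the fibrewise quotients of the trivial cover of degree 8 studied in \cite[Section~3]{RS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Propositions~\ref{prop:orientable}, \ref{prop:necessary} and~\ref{prop:existence}. Part (2) follows from Propositions~\ref{prop:necessary} and~\ref{prop:triality}, together with Proposition~\ref{prop:contraction} below. For (3), note that $H_1(K,\FF)=0$. All defects vanish, so $L_0=L_1=L_2$ by Theorem~\ref{thm:base}(1). Lemma~\ref{lem:prym}(3) completes the proof.
\end{proof}

Since we allow disconnected towers, the trigonal theorem is a special case. In \cite{RZ} it is proved for free double covers and for tetragonal maps without fibres of profile $(2,2)$ or $(4)$.

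\begin{corollary}\label{cor:trigonal}
Let $K$ be a metric tree.
\begin{enumerate}
\item For every harmonic morphism $\Pi\to K$ of degree 4 there is a tower $\tilde\Gamma\to\Gamma\to K$ with $\deg f=3$ which satisfies \eqref{eq:admissible} and has $\Prym_c(\tilde\Gamma/\Gamma)\cong\Jac(\Pi)$.
\item For every tower $\tilde\Gamma\to\Gamma\to K$ with $\deg f=3$ which satisfies \eqref{eq:admissible} there is a harmonic morphism $\Pi\to K$ of degree 4 with $\Prym_c(\tilde\Gamma/\Gamma)\cong\Jac(\Pi)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply the proof of Proposition~\ref{prop:existence} to $\Pi\sqcup\Pi\to\Pi\to K$, using frames which send $\eps_1,\dots,\eps_4$ to the first copy of $\Pi$. All groups $W_x$ then fix $\pm\frac12(1,1,1,1)\in\Omega_1$. So $T_1(X)$ is the disjoint union of the split double cover of $K$ and a tower with $\deg f=3$. Since $\Jac(K)=0$, the claim follows from Theorem~\ref{thm:main}.

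For (2), add the split double cover of $K$ to the given tower, and use frames which send $\eps_4$ to the first copy of $K$. All groups $W_x$ then fix $\eps_4$, so they preserve the sign of the last coordinate on $\Omega_1$. Hence $T_1(X)$ has the form $\Pi\sqcup\Pi\to\Pi\to K$, and Theorem~\ref{thm:main} applies again.
\end{proof}

\section{Examples}

In this section all edge groups $W_e$ are trivial and all $g_e^\pm=1$. Thus $L_i$ consists of the families $m\in M_i^{E(K)}$ whose boundary vanishes in $(M_i)_{W_v}$ at every vertex $v$.

\begin{example}\label{ex:divisorial}
Let $K$ be a path with two edges and total length $\ell$. Put the group $S_4$ of coordinate permutations at both ends, and $\langle s_{\alpha_1}\rangle$ at the middle vertex. These groups generate $W$, so all three towers are connected. The tower $T_0(X)$ has a free double cover and dilation profile $(4)$ at both ends. The orbits of $S_4$ on $\Omega_1$ have sizes $1$, $1$ and $6$, so $T_1(X)$ has a dilated vertex over each end.

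By \eqref{eq:reflection}, an element of $L_i$ is a pair of vectors in $A_3=\{m\in\ZZ^4:\sum m_k=0\}$ which differ by a multiple of $\alpha_1$. Such vectors are equal. So all three continuous Prym varieties are given by $A_3$ with the form $\ell|m|^2$. The lattice of the divisorial Prym variety is the saturation $M_i\cap\RR A_3$. This is $A_3$ for $i=0$, but it contains $A_3$ with index 2 for $i=1$. The divisorial Prym varieties therefore have different volumes.
\end{example}

\begin{example}\label{ex:nonadmissible}
Let $K$ be a single edge of length $\ell$, and let both vertex groups be generated by $u=\operatorname{diag}(-1,-1,1,1)$. In $T_0(X)$ the graph $\Gamma_0$ consists of four segments, two of which have dilated endpoints, so \eqref{eq:admissible} fails. We have $L_i=(u-1)M_i$ with the form $\ell|m|^2$, that is,
\[L_0=2\ZZ\eps_1+2\ZZ\eps_2,\qquad L_1=L_2=\ZZ(\eps_1+\eps_2)+\ZZ(\eps_1-\eps_2).\]
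The minima are $4\ell$ and $2\ell$, so the Prym varieties are not isomorphic. No other $W$-cover inducing this tower does better: its edge group must be trivial, and $\langle u\rangle$ is the only subgroup of $W$ with the required orbits on $\Omega_0$.
\end{example}

We now construct the towers of Theorem~\ref{thm:base}(3). They are distinguished by one coefficient of the theta series of their Prym lattices.

\begin{proof}[Proof of Theorem~\ref{thm:base}(3)]
Let $\lambda$ be the length of a shortest simple cycle of $K$, and choose an edge on such a cycle. Subdivide it by ten vertices $v_1,\dots,v_{10}$ and put $W_{v_n}=\langle s_{\gamma_n}\rangle$, where
\[(\gamma_1,\dots,\gamma_{10})=(\alpha_0,\alpha_0,\ \alpha_1,\alpha_1,\alpha_1,\ \alpha_2,\alpha_2,\alpha_2,\alpha_2,\ \beta).\]
Thus $\alpha_i$ occurs $k_i$ times, with $(k_0,k_1,k_2)=(2,3,4)$. All other groups are trivial. The three double covers are free, and all dilation profiles are $(1,1,1,1)$ or $(2,1,1)$. The towers are connected because the chosen reflections generate $W$. By Proposition~\ref{prop:orientable}, $T_0(X)$ is orientable with output $T_1(X)\sqcup T_2(X)$.

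We count the vectors $m\in L_i\setminus L_Q$ with $\|m\|^2=\lambda$. By Proposition~\ref{prop:exact}, any $m\in L_i\setminus L_Q$ has $\pr(m)\neq0$. So $m_e\notin Q$ for all edges $e$ of some simple cycle, and $\|m\|^2\geq\lambda$. Equality holds if and only if $m$ is supported on a shortest cycle and takes values in $\Omega_i$ there.

Orient such a cycle. The value of $m$ stays constant at a vertex with trivial group, and it changes by a multiple of $\gamma_n$ at $v_n$. A unit vector which changes in this way into a unit vector either stays the same or is reflected by $s_{\gamma_n}$. A shortest cycle which avoids the chosen edge therefore contributes 8 vectors, for each $i$. One which contains that edge contributes the number $n_i$ of sequences
\[\omega_0,\omega_1,\dots,\omega_{10}=\omega_0\ \text{ in }\Omega_i\qquad\text{with}\qquad\omega_n\in\{\omega_{n-1},s_{\gamma_n}\omega_{n-1}\}.\]

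Take $i=0$. The reflections $s_{\alpha_j}$ preserve $U=\{\pm\eps_1,\pm\eps_2\}$ and $U'=\{\pm\eps_3,\pm\eps_4\}$, whereas $s_\beta$ either fixes a vector or moves it to the other set. As $\beta$ occurs only once, the sequence stays in $U$ or in $U'$ and is constant at the last step. On $U$, the reflection $s_{\alpha_0}$ acts freely and $s_{\alpha_1},s_{\alpha_2}$ act trivially. This gives $4\cdot2^{k_0-1}$ sequences. On $U'$, the reflection $s_{\alpha_0}$ acts trivially and $\langle s_{\alpha_1},s_{\alpha_2}\rangle\cong(\ZZ/2)^2$ acts freely. This gives $4\cdot2^{k_1-1}2^{k_2-1}$ sequences. By the symmetry of Section~\ref{sec:D4},
\[n_i=2^{k_i+1}+2^{k_0+k_1+k_2-k_i},\qquad\text{so}\qquad(n_0,n_1,n_2)=(136,80,64).\]
The sublattice $L_Q$ is common to all three lattices. Hence $L_0$, $L_1$ and $L_2$ have pairwise different numbers of vectors with $\|m\|^2=\lambda$, and no two of them are isometric.
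\end{proof}

\section{The tetragonal construction in moduli}

Let $K$ be a tree and $F\subseteq E(K)$. For a graph $G$ over $K$, let $G_F$ be the subgraph formed by all vertices and by the edges over $F$. The contraction $G/F$ is obtained by collapsing each component of $G_F$ to a vertex. For a harmonic morphism, the local degree at the new vertex is the degree of the collapsed component over its image.

\begin{proposition}\label{prop:contraction}
If $X$ is an admissible $W$-cover of a tree $K$, then $X/F$ is an admissible $W$-cover of $K/F$, and $T_i(X/F)=T_i(X)/F$ for $i=0,1,2$.
\end{proposition}

\begin{proof}
Let $K'$ be a component of $K_F$. Paths in $K'$ lift to $X$, so $W$ permutes the components of $X_F$ over $K'$ transitively. Hence $X/F$ is a $W$-cover. Let $X'$ be one of these components and $W'$ its stabiliser. The part of $(\tilde\Gamma_i)_F$ over $K'$ is $(X'\times\Omega_i)/W'$. Its components correspond to the orbits $O$ of $W'$ on $\Omega_i$ and have degree $|O|$ over $K'$. The same holds for $\Gamma_i$, which proves $T_i(X/F)=T_i(X)/F$.

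Let $N\subseteq W'$ be the normal subgroup generated by the stabilisers of the vertices of $X'$. The group $W'/N$ acts freely on the connected graph $X'/N$, and the quotient is the tree $K'$. Hence $N=W'$. A system of characters on $X/F$ restricts to a system on $X$, which is zero. It therefore vanishes on all groups $W'$, and so it is zero.
\end{proof}

Section~6 of \cite{RS} exhibits two towers which have the same contraction, but whose outputs have different contractions. By Proposition~\ref{prop:contraction}, the two contracted $W$-covers are non-isomorphic admissible covers inducing the same dilated tower. The discontinuity thus arises from forgetting $X$. Remembering $X$ also makes the construction compatible with degenerations of curves, as the next example shows.

\begin{example}
Let $\tilde C\to C\to\PP^1$ be an \'etale double cover of a tetragonal curve without fibres of type $(2,2)$ or $(4)$. Let $\hat C\to\PP^1$ be the associated branched cover with group $W$. Its local monodromies are reflections or have order 3, and Donagi's three double covers have total spaces $(\hat C\times\Omega_i)/W$. Cut the sphere along disjoint circles which avoid the branch points, for instance along the vanishing cycles of a degeneration. Let $K$ be the dual tree of this decomposition, and let $X$ be the dual graph of the induced decomposition of $\hat C$. Then $X$ is a $W$-cover, and the $T_i(X)$ are the dual graphs of the three algebraic towers.

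The cover $X$ is admissible. Indeed, its stabilisers are the monodromy groups of the pieces and of the circles. By van Kampen's theorem, a system of characters defines a homomorphism from the fundamental group of the punctured sphere to $\FF$. This homomorphism vanishes on the loops around the branch points, so it is zero.
\end{example}

\section{Algebraic curves over a base of positive genus}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
Let $K$ be a bouquet of $b$ circles, each made of eleven edges of length 1. Let $X$ be the $W$-cover from the proof of Theorem~\ref{thm:base}(3), where $v_1,\dots,v_{10}$ are the bivalent vertices in the interior of one loop.

Let $Y_0$ be a nodal curve with dual graph $K$ whose components are copies of $\PP^1$. For a vertex $v$, let $Y'_v\to\PP^1$ be the identity if $W_v$ is trivial, and otherwise a double cover with group $W_v$, branched at two points away from the nodes. Over the component of $v$ we take the $W$-cover $(W\times Y'_v)/W_v$. Choosing a point of $Y'_v$ over each branch of a node identifies the fibre there with $W$, and we glue these fibres by the identity. The result is a $W$-cover $\hat Y_0\to Y_0$ which is unramified over the nodes and has dual graph $X$.

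Replace each node $xy=0$ of both curves by $xy=t$. For small $t\neq0$ we obtain a holomorphic family of connected $W$-covers $\hat Y_t\to Y_t$ of smooth curves, where $Y_t$ has genus $b$ and all local monodromies are reflections. Put
\[\tilde C_{i,t}=(\hat Y_t\times\Omega_i)/W\qquad\text{and}\qquad C_{i,t}=\tilde C_{i,t}/\iota.\]
Then $\tilde C_{i,t}\to C_{i,t}$ is a connected \'etale double cover and $C_{i,t}\to Y_t$ is simply ramified of degree 4. By \eqref{eq:divisor}, the towers with $i=1,2$ are the output of the tetragonal construction for the tower with $i=0$. The dual graph of $\tilde C_{i,0}$ is $\tilde\Gamma_i$.

The Prym variety $P_i(t)$ has lattice $\Lambda_i=(\Id-\iota)H_1(\tilde C_{i,t},\ZZ)$, and its principal polarisation $\Xi_i$ is half the intersection form, see \cite[Chapter~12]{BL}. Intersection with the vanishing cycles gives a surjection $\rho:H_1(\tilde C_{i,t},\ZZ)\to H_1(\tilde\Gamma_i,\ZZ)$ which commutes with $\iota$. By the Picard--Lefschetz formula, the monodromy around $t=0$ is $\mu_i=\Id+N_i$ with $N_i^2=0$, and up to a universal sign
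\[\Xi_i(N_i\gamma,\gamma')=\tfrac12\langle\rho\gamma,\rho\gamma'\rangle\qquad\text{for }\gamma,\gamma'\in\Lambda_i.\]
So the quotient of $\Lambda_i$ by the radical of this form is the Euclidean lattice $\rho(\Lambda_i)\cong L_i$. In particular, the triple $(\Lambda_i,\Xi_i,N_i)$ determines $L_i$ up to isometry.

Suppose that $i\neq j$ and that $P_i(t)\cong P_j(t)$ for uncountably many $t$. Write $t=e^{2\pi\sqrt{-1}z}$ and trivialise the lattices over the half-plane of values of $z$. Some symplectic isomorphism $\psi:\Lambda_i\to\Lambda_j$ then induces an isomorphism of Prym varieties for uncountably many $z$. The period maps are holomorphic, so it does so for all $z$.

Comparing $z$ with $z+k$, we see that $\psi^{-1}\mu_j^{-k}\psi\mu_i^k$ is an automorphism of the polarised variety $P_i(t)$ for every $k\in\ZZ$. This automorphism group is finite. Hence two of these elements coincide, and $\psi\mu_i^k=\mu_j^k\psi$ for some $k\neq0$. Since $\mu_i^k=\Id+kN_i$, we obtain $\psi N_i=N_j\psi$. Thus $L_i$ and $L_j$ are isometric, which contradicts the proof of Theorem~\ref{thm:base}(3). The three Prym varieties are therefore pairwise non-isomorphic for all but countably many $t$.
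\end{proof}

\begin{remark}\label{rem:IL}
Theorem~3.4 of \cite{IL} asserts that the Prym varieties are isomorphic whenever $C\to Y$ is simply ramified, the curve produced by the construction has two components, and $\tilde C\to C$ is not pulled back from $Y$. Our covers satisfy these hypotheses; the last one holds because a pullback has monodromy group of order at most 48.

The proof of \cite[Proposition~3.3]{IL} shows that the isogeny $s:P_1\to P_0$ satisfies $s^*\Xi_0=4\Xi_1$, and it concludes that $s$ kills the points of order 2. However, this identity only shows that $\frac12s(\Lambda_1)$ is a unimodular lattice in $\Lambda_0\otimes\mathbb{Q}$, and that lattice need not be $\Lambda_0$. Theorem~\ref{thm:base} describes the tropical version of this discrepancy. The counterexamples of high Clifford index to the injectivity of the Prym map in \cite{IL} are deduced from their Theorem~3.4. We make no claim about whether such counterexamples exist.
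\end{remark}

\end{document}
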